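\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\title{\textbf{Optimal Queue Design without Memorylessness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Che and Tercieux showed that, in a regular Markovian queue, a designer who must give agents the incentive to join and to stay does best with a cutoff on entry, first-come-first-served (FCFS) service, and no information. We prove that FCFS with no information remains optimal under every renewal arrival process with finite mean. The cutoff must in general be supplemented by deadlines that remove agents from the back of the queue. For Markov arrivals we weaken the regularity condition, and we show that some condition is needed: without one, every FCFS mechanism can be suboptimal. With Poisson arrivals and one uninterruptible server, FCFS with no information is also optimal for every service distribution with an increasing hazard rate.

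\medskip\noindent\textbf{JEL Classification Numbers}: C61, D47, D83
\end{abstract}

\section{Introduction}

A queue works only if people are willing to remain in it. An agent who is told nothing still learns from the clock, and a long wait may persuade him that the rest is not worth bearing. \citet{CT} study a designer who faces this problem and controls entry, exit, service priority and information. Their main theorem says that she should cap the length of the queue, never remove anyone, serve agents \textit{first-come-first-served} (FCFS), and reveal nothing beyond her recommendations.

That theorem assumes that arrivals and services are memoryless, with rates that satisfy a regularity condition. Many queues are not of this kind. Patients are referred on a schedule, calls come in bursts, and routine tasks take a nearly fixed time. We ask: \textit{how much of the conclusion depends on these assumptions?}

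We give three answers. (i) FCFS with no information is optimal for \textit{every} renewal arrival process, every regular service technology, and every weighting of profit and welfare. The agents' freedom to leave costs the designer nothing. The exit policy does change, since she may have to remove agents at deadlines measured from the latest arrival. (ii) For Markov arrivals, the original conclusion holds under a weaker condition than regularity. It is false if the condition is simply dropped, because another queueing rule can then beat every FCFS mechanism. (iii) With Poisson arrivals and one uninterruptible server, exponential service can be replaced by any distribution with an increasing hazard rate.

The reason for deadlines is simple. An agent at the back of the queue is kept as a reserve against idle capacity. When the next arrival is imminent, the reserve is worth less than its waiting cost. But deadlines complicate incentives. An agent may now wait and get nothing, and he must form beliefs about the arrival clock as well as about his position. These beliefs no longer obey the differential equations on which the original proof rests.

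We therefore count agents instead of following beliefs. Under FCFS, the agents who have waited longer than $t$ stand at the front, and they are willing to stay exactly when their joint flow payoff is nonnegative on average. Front positions earn more than they cost, and back positions less. So it suffices to show that the share of such agents among the occupants of a position falls as one moves back. We prove that renewal arrivals always have this property.

\smallskip
\textbf{Related Literature.} The closest work is \citet{CT}, whose model and relaxed program we adopt; \citet{Che} surveys the approach. Like \citet{Naor}, the information design analysis of \citet{LI}, and the characterization of efficient queueing regimes by \citet{SS}, it is set in a memoryless queue.

Admission control under renewal arrivals goes back to \citet{Y71,Y72}. \citet{MY} observed that it can pay to accept a customer conditionally and reject him later, so the usefulness of removal is not new. These papers do not require uninformed agents to be willing to stay. \citet{SK} study equilibrium abandonment under general service times, but not design. \citet{ShS} compare the dispersion of waiting times across queueing rules and find it least under FCFS. Theorem~\ref{thm:fail} shows that this does not always make FCFS best for incentives.

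Several of our tools are borrowed. The reduction of queue control to the stopping problem of one last-come-first-served agent is due to \citet{Sim}, \citet{Hassin} and \citet{XS}. Lemma~\ref{lem:tails} is a total positivity argument in the tradition of \citet{KM}, formula \eqref{eq:dual} is a duality in the sense of \citet{Sieg}, and the coupling for decreasing hazard rates follows \citet{Brown}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Agents' payoffs.} An agent who spends time $T$ in the queue, service included, gets $V-CT$ if he is served and $-CT$ otherwise. The provider earns $R$ per service. Here $V,C,R>0$.

\paragraph{Primitive process.} With $k$ agents present, services occur at Poisson rate $\mu_k$. The sequence $\mu$ is bounded and nondecreasing, with $\mu_0=0<\mu_1$. Throughout, it is \textsf{regular}: $q_j\triangleq\mu_j-\mu_{j-1}$ is nonincreasing in $j$. Arrivals are of one of two kinds.

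\smallskip
\textbf{$\bullet$ Renewal arrivals:} Interarrival times are independent, with any distribution $F$ on $(0,\infty)$ of finite mean $1/\lambda$. Atoms are allowed. We write $\bar F=1-F$ and call the interval between two consecutive arrivals a \textit{period}.

\smallskip
\textbf{$\bullet$ Markov arrivals:} Agents arrive at Poisson rate $\lambda_k\ge0$ when $k$ are present, with $\lambda_0>0$. For $k\geq1$ let
\[
m_k\triangleq\frac1{\mu_k}\sum_{n\ge k}\ \prod_{i=k}^{n-1}\frac{\lambda_i}{\mu_{i+1}}\in(0,\infty].
\]
This is the usual expression for the mean time an uncontrolled queue takes to fall from $k$ to $k-1$.

\begin{definition}
Markov arrivals are \textsf{weakly regular} if $\mu_k-\lambda_k\le 1/m_{k+1}$ for all $k\ge1$.
\end{definition}

\citet{CT} assume that $\mu_k-\lambda_k$ is nondecreasing in $k\ge1$. The next lemma shows that this is a stronger requirement. All proofs of lemmas and later results are in the Appendix.

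\begin{lemma}\label{lem:weak}
If $\max\{\mu_k-\lambda_k,0\}$ is nondecreasing in $k\ge1$, then arrivals are weakly regular.
\end{lemma}

\paragraph{Designer's policy.} A \textit{mechanism} admits or refuses each arrival, removes agents at any time, allocates service rates, and sends messages. It may randomize and use the entire past, but it cannot foresee arrivals or services. Any $j$ agents receive a total rate of at most $\mu_j$, and a queue of $k$ agents receives exactly $\mu_k$. An agent's \textit{position} is his rank by arrival time among those present. FCFS serves position $j$ at rate $q_j$. Under \textit{no information}, agents hear only whether to join and whether to stay.

\paragraph{Steady state.} We allow every mechanism under which the system has a stationary version with a finite entry rate $\Lambda$, and we evaluate it in that version. Let $N$ be the queue length, and let $N^t$ be the number of agents who have been present for longer than $t$. Put
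\[
P_j\triangleq\Pr\{N\ge j\},\qquad Q_j(t)\triangleq\Pr\{N^t\ge j\}.
\]

\paragraph{Incentives.} Agents cannot be forced to join or to stay. Let $T$ be the time that a typical obedient entrant spends in the queue. Averaging his obedience constraint at time $t$ over the messages he may have received gives
\begin{equation}
U(t)\triangleq\E\big[\big(V\one\{\text{served}\}-C(T-t)\big)\one\{T>t\}\big]\ge0\quad\text{for all }t\ge0.\tag{$IC$}\label{IC}
\end{equation}
Under no information, a plan to quit at time $t$ loses exactly $U(t)$ relative to obedience, so \eqref{IC} is also sufficient. By Little's law, $\Lambda U(0)=\E[V\mu_N-CN]$. Hence \eqref{IC} implies
\begin{equation}
\E[V\mu_N-CN]=\sum_{j\ge1}(Vq_j-C)P_j\ge0.\tag{$IR$}\label{IR}
\end{equation}

\paragraph{Problem statement.} Given $\alpha\in[0,1]$, the designer's objective is
\[
W\triangleq(1-\alpha)R\,\E[\mu_N]+\alpha\,\E[V\mu_N-CN].
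\]
Her problem $[P]$ is to maximize $W$ subject to \eqref{IC}. The relaxed problem $[P']$ is to maximize $W$ subject only to \eqref{IR}.

\section{Scope of Applications}

\textsf{$\bullet$ $GI/M/c$ queues:} Take $\mu_k=\min\{k,c\}\mu_1$ and any $F$. Servers of unequal speeds $q_1\ge\dots\ge q_c$ are also covered. A degenerate $F$ describes scheduled arrivals, and a mixture of exponentials describes bursts.

\smallskip
\textsf{$\bullet$ Waiting lists:} Objects arrive at Poisson rate $a$, and each suits a given agent independently with probability $\theta$. Then $\mu_k=a(1-(1-\theta)^k)$ is regular, and applicants may follow any renewal process.

\smallskip
\textsf{$\bullet$ Queues that attract demand:} A long queue may draw more arrivals, which can violate the condition of \citet{CT}. If $\lambda_k\ge\mu_k$ for all $k$, arrivals are weakly regular however $\lambda_k$ varies.

\section{Main Result}

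\begin{definition}\label{def:cutoff}
A \textsf{cutoff policy} is given by $K\in\{0,1,\dots,\infty\}$ and $x\in(0,1]$. An arrival who finds $k$ agents is admitted if $k<K-1$, admitted with probability $x$ if $k=K-1$, and refused if $k\ge K$. Nobody is removed.

A \textsf{cutoff policy with deadlines} has the same entry rule. In addition, after every arrival, admitted or not, it draws independent times $B_j\in(0,\infty]$, $j\le K$, from fixed distributions such that $B_1\ge B_2\ge\cdots$ almost surely. If time $B_j$ passes without a new arrival, the agent in position $j$, if there is one, is removed.
\end{definition}

Because deadlines are ordered, agents are always removed from the back.

\begin{theorem}\label{thm:main}
Suppose that arrivals are renewal, with any $F$, or Markov and weakly regular. Then $[P]$ and $[P']$ have the same value, and it is attained by a mechanism with (i) a cutoff policy with deadlines, (ii) FCFS, and (iii) no information. No deadlines are needed if arrivals are Markov or if $F$ has a nonincreasing hazard rate.
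\end{theorem}

By Lemma~\ref{lem:weak}, this contains Theorem 1 of \citet{CT}. It follows at once from the next two theorems. The first solves $[P']$, and the second shows that the solution satisfies \eqref{IC}.

\subsection{Optimality of the Cutoff Policy with Deadlines}

\begin{theorem}\label{thm:relaxed}
Under renewal arrivals, a cutoff policy with deadlines solves $[P']$. If $F$ has a nonincreasing hazard rate, or if arrivals are Markov, a cutoff policy does.
\end{theorem}

The Markov case is due to \citet{CT}. The renewal case rests on an exchange. Suppose that, at the same time since the last arrival, the designer sometimes trims a short queue and sometimes leaves a longer one alone. By swapping the two decisions she can serve at least as many agents with no more waiting.

\subsection{Optimality of FCFS with No Information}

Say that the \textsf{seniority property} holds if, for each $t$, the ratio $Q_j(t)/P_j$ is nonincreasing in $j$, where $0/0=0$. This ratio is the probability that the occupant of position $j$ has waited longer than $t$, given that the position is occupied. The property is not automatic. Back positions are occupied only when the queue is long, and at such times everyone may have waited a long while.

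\begin{lemma}\label{lem:senior}
Under FCFS, the seniority property and \eqref{IR} imply \eqref{IC}.
\end{lemma}

\begin{theorem}\label{thm:fcfs}
Under FCFS, the seniority property holds for every cutoff policy with deadlines if arrivals are renewal, and for every cutoff policy if arrivals are Markov and weakly regular. Hence FCFS with no information implements any such policy that satisfies \eqref{IR}.
\end{theorem}

For renewal arrivals we first prove the property conditional on the time since the last arrival. The main difficulty is to remove the conditioning, because comparisons of this kind are not preserved by averaging. What saves the argument is that agents who have waited longer than $t$ can disappear only through service or a deadline. This limits how quickly their share can fall within a period.

\subsection{General Service Times}

Memorylessness can be dropped on the service side instead. Suppose that arrivals are Poisson with rate $\lambda$. One server, who never idles while agents wait, has independent service times with distribution $G$ on $(0,\infty)$ and mean $m$. The designer sees how long the current service has lasted, but she cannot foresee its end or interrupt it. She is otherwise unrestricted. In $W$ and \eqref{IR}, the service completion rate replaces $\E[\mu_N]$. We say that $G$ has an \textit{increasing hazard rate} if $1-G$ is log-concave. Deterministic, uniform, Erlang and exponential times all qualify.

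\begin{theorem}\label{thm:service}
If $G$ has an increasing hazard rate, then $[P]$ and $[P']$ have the same value, and it is attained by FCFS with no information and no removal. An arrival is admitted if and only if the queue, including him, has length at most $k(s)$. Here $s$ is the elapsed time of the current service (zero if the server is idle), and $k$ is nondecreasing with values in $\{K,K+1\}$ for some $K\le\infty$.
\end{theorem}

\section{Necessity of Deadlines and of a Condition on Arrivals}\label{sec:necessity}

Theorem~\ref{thm:main} cannot be strengthened by omitting the deadlines.

\begin{proposition}\label{prop:deadline}
Let agents arrive at unit intervals, and let $\mu_k=1$ for $k\ge1$. For some $(V,C,\alpha)$, every optimal mechanism removes agents strictly between arrivals.
\end{proposition}

Since $F$ is unrestricted, one might also hope that FCFS is optimal for every arrival process. \citet{CT} give irregular Markov arrivals for which FCFS does not implement the solution of $[P']$. Their example does not settle whether another rule can do better. It can.

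\begin{theorem}\label{thm:fail}
There is a single-server environment with Markov arrivals in which $[P]$ has an optimal solution, but no mechanism using FCFS is optimal, whatever its entry, exit and information policies.
\end{theorem}

In our example the queue is usually short and very rarely long. Under FCFS, a long wait reveals the rare event while much of the wait still lies ahead. Randomizing between the first two positions makes long waits common enough in a short queue that they cease to be alarming.

\section{Concluding Remarks}

\textbf{Memory on both sides.} Theorems~\ref{thm:main} and \ref{thm:service} each keep one side of the queue memoryless. We do not know whether FCFS is optimal when renewal arrivals are combined with service times of increasing hazard rate. Neither proof covers that case.

\smallskip
\textbf{Irregular arrivals.} We have shown that weak regularity is sufficient and that it cannot simply be dropped. We do not claim that it is necessary. The form of the optimal mechanism for arbitrary Markov arrivals remains open, and Theorem~\ref{thm:fail} shows that it cannot always be FCFS.

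\begin{thebibliography}{99}\small
\bibitem[Baxter and Chacon(1977)]{BC} Baxter, J. R., and R. V. Chacon (1977): ``Compactness of Stopping Times,'' \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 40, 169--181.
\bibitem[Brown(1980)]{Brown} Brown, M. (1980): ``Bounds, Inequalities, and Monotonicity Properties for Some Specialized Renewal Processes,'' \textit{Annals of Probability}, 8, 227--240.
\bibitem[Che(2026)]{Che} Che, Y.-K. (2026): ``Dynamic Market Design,'' arXiv:2601.00155.
\bibitem[Che and Tercieux(2023)]{CT} Che, Y.-K., and O. Tercieux (2023): ``Optimal Queue Design,'' arXiv:2307.07746.
\bibitem[Hassin(1985)]{Hassin} Hassin, R. (1985): ``On the Optimality of First Come Last Served Queues,'' \textit{Econometrica}, 53, 201--202.
\bibitem[Karlin and McGregor(1959)]{KM} Karlin, S., and J. McGregor (1959): ``Coincidence Properties of Birth and Death Processes,'' \textit{Pacific Journal of Mathematics}, 9, 1109--1140.
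\bibitem[Lingenbrink and Iyer(2019)]{LI} Lingenbrink, D., and K. Iyer (2019): ``Optimal Signaling Mechanisms in Unobservable Queues,'' \textit{Operations Research}, 67, 1397--1416.
\bibitem[Mendelson and Yechiali(1981)]{MY} Mendelson, H., and U. Yechiali (1981): ``Controlling the GI/M/1 Queue by Conditional Acceptance of Customers,'' \textit{European Journal of Operational Research}, 7, 77--85.
\bibitem[Naor(1969)]{Naor} Naor, P. (1969): ``The Regulation of Queue Size by Levying Tolls,'' \textit{Econometrica}, 37, 15--24.
\bibitem[Scarsini and Shmaya(2024)]{SS} Scarsini, M., and E. Shmaya (2024): ``A Characterization of Universally Optimal Queueing Regimes,'' arXiv:2401.13812.
\bibitem[Shanthikumar and Sumita(1987)]{ShS} Shanthikumar, J. G., and U. Sumita (1987): ``Convex Ordering of Sojourn Times in Single-Server Queues,'' \textit{Journal of Applied Probability}, 24, 737--748.
\bibitem[Sherzer and Kerner(2017)]{SK} Sherzer, E., and Y. Kerner (2017): ``Customers' Abandonment Strategy in an M/G/1 Queue,'' arXiv:1708.05958.
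\bibitem[Siegmund(1976)]{Sieg} Siegmund, D. (1976): ``The Equivalence of Absorbing and Reflecting Barrier Problems for Stochastically Monotone Markov Processes,'' \textit{Annals of Probability}, 4, 914--924.
\bibitem[Simonovits(1976)]{Sim} Simonovits, A. (1976): ``Self- and Social Optimization in Queues,'' \textit{Studia Sci. Math. Hungar.}, 11, 131--138.
\bibitem[Xu and Shanthikumar(1993)]{XS} Xu, S. H., and J. G. Shanthikumar (1993): ``Optimal Expulsion Control---A Dual Approach to Admission Control of an Ordered-Entry System,'' \textit{Operations Research}, 41, 1137--1152.
\bibitem[Yechiali(1971)]{Y71} Yechiali, U. (1971): ``On Optimal Balking Rules and Toll Charges in the GI/M/1 Queuing Process,'' \textit{Operations Research}, 19, 349--370.
\bibitem[Yechiali(1972)]{Y72} Yechiali, U. (1972): ``Customers' Optimal Joining Rules for the GI/M/s Queue,'' \textit{Management Science}, 18, 434--443.
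\end{thebibliography}

\appendix
\section*{Appendix}

\section{Preliminary Lemmas}

\subsection{An order on tails}

A \textit{tail} is a nonincreasing sequence $f=(f_j)_{j\ge1}$ in $[0,1]$. Put $r_j(f)=f_{j+1}/f_j$, with $0/0=0$, and $\eta_j(f)=\mu_j(1-r_j(f))$. Write $f\preceq g$ if $f\le g$ and $r_j(f)\le r_j(g)$ for all $j$. Equivalently, $f\le g$ and $f_{j+1}g_j\le f_jg_{j+1}$ for all $j$. This relation is transitive, survives pointwise limits, and survives averaging over $f$ for fixed $g$. The seniority property says that $Q(t)\preceq P$.

Let $\cC$ be the set of tails for which $\eta_j$ is nondecreasing in $j$. It is closed under pointwise limits, since $\eta_j(f)\le\eta_{j+1}(f)$ holds automatically when $f_{j+1}=0$. Let $\cM$ be the set of maps $M$ from tails to tails such that
\[
f\preceq g\ \Rightarrow\ Mf\preceq Mg,\qquad\quad f\in\cC\ \Rightarrow\ Mf\in\cC\text{ and }Mf\preceq f.
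\]
Then $\cM$ is closed under composition and pointwise limits.

A \textit{cut} is a map $f\mapsto(c_jf_j)_j$, where $c_j\in[0,1]$ and $c_{j+1}>0$ implies $c_j=1$. Let $(\Gamma f)_j=\mu_j(f_{j+1}-f_j)$. If the size of a group has tail $f$ and falls from $k$ to $k-1$ at rate $\mu_k$, then its tail after time $t$ is $e^{t\Gamma}f$.

\begin{lemma}\label{lem:tails}
All cuts and all maps $e^{t\Gamma}$, $t\geq0$, belong to $\cM$.
\end{lemma}

\begin{proof}
The zero cut and the identity are trivial. For any other cut, let $i$ be the last index with $c_i>0$. The cut multiplies $r_{i-1}$ by $c_i$, sets $r_j=0$ for $j\ge i$, and leaves the other ratios alone. The required properties follow, using $\eta_{i-1}\le\mu_{i-1}\le\mu_i$.

Since $e^{t\Gamma}=\lim_n(I+t\Gamma/n)^n$, it remains to treat $E=I+\varepsilon\Gamma$ with $\varepsilon\sup_k\mu_k<1$. This map is monotone, and $f_{j+1}\le(Ef)_j\le f_j$. Writing $r_j$ and $\eta_j$ for the values at $f$,
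\[
r_j(Ef)=\frac{r_j\,(1-\varepsilon\mu_{j+1}+\varepsilon\mu_{j+1}r_{j+1})}{1-\varepsilon\mu_j+\varepsilon\mu_jr_j}.
\]
The right side is nondecreasing in $r_j$ and $r_{j+1}$, so $E$ preserves $\preceq$. Rearranging,
\[
\eta_j(Ef)=(1-w_j)\eta_j+w_j\eta_{j+1},\qquad w_j=\frac{\varepsilon\mu_jr_j}{1-\varepsilon\mu_j+\varepsilon\mu_jr_j}\in[0,1].
\]
For $f\in\cC$ this gives $\eta_j\le\eta_j(Ef)\le\eta_{j+1}$. Hence $Ef\in\cC$ and $Ef\preceq f$.
\end{proof}

\subsection{The effect of deadlines}

Fix deadlines as in Definition~\ref{def:cutoff}, and put $B_j=0$ for $j>K$. As they are independent and ordered,
\begin{equation}\label{eq:sep}
\Pr\{B_{j+1}>s\}>0\ \Rightarrow\ \Pr\{B_j>s\}=1.
\end{equation}
Consider a group of agents at the front of the queue at the start of a period. Under FCFS its size falls from $k$ to $k-1$ at rate $\mu_k$, and is capped at $j-1$ when $B_j$ passes, whoever stands behind it. If its size has tail $f$ initially, let $M_sf$ be its tail after time $s$ without an arrival. On $\{B_j>s\}$ the size can drop below $j$ only through a service at size $j$. With \eqref{eq:sep}, this yields
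\begin{equation}\label{eq:M}
\begin{gathered}
(M_sf)_j=\Pr\{B_j>s\}\,y_j(s;f),\\
y_j(s;f)\triangleq e^{-\mu_js}f_j+\int_0^s\mu_je^{-\mu_j(s-u)}(M_uf)_{j+1}\,du.
\end{gathered}
\end{equation}
For any bounded sequence $f$, this system has at most one bounded solution, by Gr\"onwall's inequality. Let $H$ be a process, independent of the deadlines, that jumps from $i$ to $i+1$ at rate $\mu_i$. Conditioning on its first jump shows that the solution is
\begin{equation}\label{eq:dual}
(M_sf)_j=\E\big[f_{H(s)}\one\{B_{H(u)}>s-u\text{ for all }u\le s\}\,\big|\,H(0)=j\big].
\end{equation}
The left limit $M_{s-}$ is given by the same formula with the event $\{B_{H(u)}\ge s-u$ for all $u<s\}$.

\begin{lemma}\label{lem:M}
The maps $M_s$ and $M_{s-}$ belong to $\cM$. If $f\in\cC$ and $s\le s'$, then $M_{s'}f\preceq M_sf$.
\end{lemma}

\begin{proof}
Round the deadlines that fall in $[0,s']$ up to a finite grid containing $0$, $s$ and $s'$. Between grid points, tails evolve by $e^{t\Gamma}$. At a grid point $u$, by independence, coordinate $j$ is multiplied by $\Pr\{B_j>u\mid B_j\ge u\}$, taken to be zero if undefined. This is a cut by \eqref{eq:sep}. So Lemma~\ref{lem:tails} gives the claims about $M_s$ and $M_{s'}$ for the rounded deadlines. Let the mesh go to zero, using \eqref{eq:dual}. The claim about $M_{s-}$ follows by a further limit.
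\end{proof}

\begin{lemma}\label{lem:fixed}
Let $(\psi_j)_{j\ge0}$ be nonnegative, with $\psi_0=1$ and $\psi_j\to0$. Let $c$ be the multipliers of a cut, and suppose that
\begin{equation}\label{eq:fixed}
\phi_j=c_j\psi_{j-1},\qquad\psi_j=\int(M_{s-}\phi)_j\,F(ds),\qquad j\ge1.
\end{equation}
Then $\psi$ is nonincreasing and $\phi$ is a tail in $\cC$.
\end{lemma}

\begin{proof}
Define a Markov chain on $\{0,1,\dots\}$, absorbed at $0$, as follows. From $j\ge1$, draw $A\sim F$, the deadlines, and $H$ with $H(0)=j$, all independently. Kill the chain if $B_{H(u)}<A-u$ for some $u<A$, and otherwise kill it with probability $1-c_{H(A)}$. If it survives, move it to $H(A)-1$. By \eqref{eq:dual} and \eqref{eq:fixed}, the value of $\psi$ along the chain, set to zero after killing, is a bounded martingale.

From any state, $H$ has a positive chance of not jumping, in which case the chain is killed or moves down. So almost surely it is killed, reaches $0$, or tends to infinity. Hence $\psi_j$ is the probability of reaching $0$ from $j$. The chain moves down by at most one step at a time, so $\psi_j=\theta_1\cdots\theta_j$, where $\theta_j$ is the probability of reaching $j-1$ from $j$.

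Run chains from $j$ and $j+1$ with common $A$, deadlines and killing randomization. As $\mu$ is nondecreasing, the processes $H$ can be coupled to stay at least one apart. As $B_i$ and $c_i$ are nonincreasing in $i$, the lower chain is alive whenever the upper one is. So if the upper chain reaches $j$, the lower has reached $j-1$. Thus $\theta_{j+1}\le\theta_j$. The tail $(\psi_{j-1})_{j\ge1}$ has ratios $\theta_j$ and therefore lies in $\cC$. So does its cut $\phi$.
\end{proof}

\subsection{An exchange principle}

Let $X$ be a right-continuous strong Markov process that runs until a time of \textit{success}. A \textit{rule} is a time to quit that is a stopping time of some filtration in which $X$ remains Markov. A tie counts as success. Let $\sigma$ be the probability of success under the rule, and $\tau$ the expected time until success or quitting.

Consider maximizing a continuous objective over rules whose pair $(\sigma,\tau)$ lies in a given compact set containing $(0,0)$. We assume that raising $\sigma$ and lowering $\tau$ preserves feasibility and does not lower the objective. We also assume that the states are partially ordered, and that any $\xi\le\xi'$ admit a Markov coupling $(X,X')$ in which $X$ succeeds no later than $X'$ and $X\le X'$ until then. Finally, let $\chi$ be a bounded, positive, continuous and strictly increasing function of the state.

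\begin{lemma}\label{lem:exchange}
There is an optimal rule with the following property. Let $\nu$ be the subprobability law of the state in which it quits. For a possibly randomized stopping time $\rho$, let $\nu'$ be the law of $X_\rho$ on the event that the rule continues beyond $\rho$. Then no nonzero measure $\pi$ on pairs $\xi<\xi'$ has marginals $\pi_1\le\nu$ and $\pi_2\le\nu'$.
\end{lemma}

\begin{proof}
Given the path of $X$, the probability of having quit by time $u$ depends only on the path up to $u$. So every rule is equivalent to a randomized stopping time of $X$. By \citet{BC}, every sequence of such times has a subsequence $T_n$ and a limit $T_\infty$ of the same kind with $\E[Yh(T_n)]\to\E[Yh(T_\infty)]$, for all integrable functions $Y$ of the path and all continuous $h$ on $[0,\infty]$. Let $\kappa$ be the expected integral of $\chi(X)$ until success or quitting. Under this convergence, $\sigma$ is upper semicontinuous, and $\tau$ and $\kappa$ are lower semicontinuous. So optimal rules exist, and one of them minimizes $\kappa$. Take that one.

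Suppose that $\pi$ exists, and define two modifications. The first quits at $\rho$ with probability $(d\pi_2/d\nu')(X_\rho)$. The second, when about to quit in state $\xi$, continues with probability $(d\pi_1/d\nu)(\xi)$. In that case it draws $\xi'$ from $\pi(\cdot\mid\xi)$, and draws a fictitious history up to $\rho$ conditional on continuing in state $\xi'$. It extends that history by the coupled process $X'$, and quits when the original rule would quit on the fictitious history.

The fictitious continuations have the same measure as those deleted by the first modification. Each real continuation succeeds whenever its fictitious partner does, lasts no longer, and accumulates strictly less of $\chi$. So tossing a fair coin between the two modifications weakly raises $\sigma$, weakly lowers $\tau$, and strictly lowers $\kappa$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:relaxed}}

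Under Markov arrivals, the law $p$ of $N$ satisfies $\mu_{k+1}p_{k+1}\le\lambda_kp_k$ for all $k$, because each level is crossed equally often in both directions. Theorem 2 of \citet{CT} states that, for regular $\mu$, the maximum of $W$ over distributions satisfying these inequalities and \eqref{IR} is attained by a cutoff policy. So assume renewal arrivals.

\paragraph{Step 1: A stopping problem.} Given a mechanism, keep a stack of $N$ tokens. Every arrival puts a token on top. Every refusal or removal deletes the bottom token. A service at length $k$ deletes the token at depth $j$ with probability $q_j/\mu_k$, and we call this a success for that token.

Let $X=(J,S)$ record a token's depth and the time since the last arrival. It starts at $(1,0)$. Each arrival raises $J$ by one and resets $S$. The depth falls by one at rate $\mu_{J-1}$, and success occurs at rate $q_J$. These dynamics do not depend on the mechanism, and deletion from the bottom is a rule for $X$. By Little's law, $\E[\mu_N]=\lambda\sigma$ and $\E[N]=\lambda\tau$. So the value of $[P']$ is at most the maximum over rules of
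\[
\lambda\big[(1-\alpha)R\sigma+\alpha(V\sigma-C\tau)\big]\quad\text{subject to}\quad V\sigma\ge C\tau.
\]

Put $(j,s)\le(j',s')$ if $j\le j'$ and $s=s'$. To couple two copies, use common arrivals. Let the depths fall together when they are equal and independently otherwise. Let both copies succeed at rate $q_{J'}$, and $X$ alone at rate $q_J-q_{J'}\ge0$. If $F$ has a nonincreasing hazard rate, use instead the larger order given by $j\le j'$ and $s\ge s'$, and let every arrival for $X$ be an arrival for $X'$. In both cases Lemma~\ref{lem:exchange} applies, with $\chi(j,s)=1-2^{-j}+e^{-s}$. Fix the rule it provides.

\paragraph{Step 2: The rule has ordered deadlines.} In this step $s$ ranges over $\{\bar F>0\}$. Let $\psi_{j-1}$ be the expected number of periods that the token begins at depth $j$, counting those in which it quits at once. Then $\psi_0=1$. Also $\sum_j\psi_j<\infty$, by $\tau<\infty$ and Wald's identity for the period lengths truncated at one. Let $\bar F(s)\Phi_j(s)$ be the expected number of periods in which the token is in state $(j,s)$ and continues. Write $\nu(\{j\}\times ds)=\bar F(s)\nu_j(ds)$.

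The length of a period is independent of what would happen during it in the absence of an arrival. Depth $j$ is left at rate $\mu_{j-1}+q_j=\mu_j$, and is entered from depth $j+1$ at rate $\mu_j$. Hence, for $j\ge1$,
\begin{gather}
\Phi_j(s)=\psi_{j-1}+\int_0^s\mu_j(\Phi_{j+1}-\Phi_j)\,du-\nu_j([0,s]),\qquad\psi_j=\int\Phi_j(s-)\,F(ds),\label{eq:flow}\\
\sigma=\sum_jq_j\int\bar F\Phi_j\,ds,\qquad\tau=\sum_j\int\bar F\Phi_j\,ds.\label{eq:st}
\end{gather}

We claim that $\nu_j(\{\Phi_i>0\})=0$ whenever $i>j$. Otherwise, for some $n$, the probability $a(s)$ of continuing from $(i,s)$ in the $n$th period is positive on a set of positive $\nu_j$-measure. Draw $s$ independently from $\nu(\{j\}\times ds)$, and let $\rho$ be the moment $s$ into the $n$th period. Set $\rho=\infty$ if no $s$ is drawn or the period has ended by then. The image of $a(s)\nu(\{j\}\times ds)$ under $s\mapsto((j,s),(i,s))$ then contradicts Lemma~\ref{lem:exchange}.

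The sum $\sum_{i\ge j}\Phi_i(s)$ is right-continuous and nonincreasing. Let $\beta_j$ be its first zero, or $\infty$ if it has none, and let $K=\#\{j:\beta_j>0\}$. By the claim, $\nu_j$ is carried by $[\beta_{j+1},\beta_j]$. Put $\phi=\Phi(0)$. Then $\phi_j=\psi_{j-1}>0$ for $j<K$, and $\phi_j=0$ for $j>K$. If $0<K<\infty$, then $0<\phi_K\le\psi_{K-1}$.

For $j\le K$, let $Y_j$ solve $Y_j'=\mu_j(\Phi_{j+1}-Y_j)$ with $Y_j(0)=\phi_j$. By \eqref{eq:flow}, the ratio $\Phi_j/Y_j$ is at most one, and it equals one before $\beta_{j+1}$. From then on it is nonincreasing, because $e^{\mu_js}\Phi_j$ is nonincreasing and $e^{\mu_js}Y_j$ is constant. It vanishes from $\beta_j$ on. So $\Pr\{B_j>s\}=\Phi_j(s)/Y_j(s)$, with any remaining mass at $\infty$, defines deadlines $B_j\in[\beta_{j+1},\beta_j]$. For these deadlines $\Phi$ solves \eqref{eq:M}, so $\Phi(s)=M_s\phi$.

If $F$ has a nonincreasing hazard rate, the rule never quits in a state $(j,s)$ with $s>0$. If it did, it would continue with positive probability from some $(i,0)$, $i\ge j$, at the start of some period. Since $(j,s)<(i,0)$, this contradicts Lemma~\ref{lem:exchange}. So in this case $B_j=\infty$ for all $j\le K$.

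\paragraph{Step 3: Implementation.} The sequences $\psi$ and $\phi$ satisfy \eqref{eq:fixed}, so they are tails by Lemma~\ref{lem:fixed}. If $0<K<\infty$, then $\psi_K<\phi_K\le\psi_{K-1}$. Choose $x\in(0,1]$ with $\phi_K=\psi_K+x(\psi_{K-1}-\psi_K)$. Consider the policy $(K,x,B)$. A queue with tail $(\psi_j)_{j\ge1}$ just before an arrival has tail $\phi$ just after it. It then has tail $\Phi(s)$ at time $s$ into the period, and tail $\psi$ again just before the next arrival. This is a steady state, with $P_j=\lambda\int\bar F\Phi_j\,ds$. By \eqref{eq:st}, it attains the bound of Step 1.\qed

\section{Proofs for FCFS with No Information}

\subsection{Proof of Lemma~\ref{lem:weak}}

Only $k$ with $a=\mu_k-\lambda_k>0$ needs checking. Then $\mu_i\ge\lambda_i+a$ for all $i\ge k$. Let $m_i^n$ be the sum defining $m_i$, stopped at $n>k$. We have $m_n^n=1/\mu_n\le1/a$ and $m_i^n=(1+\lambda_im_{i+1}^n)/\mu_i$. Downward induction gives $m_{k+1}^n\le1/a$. Let $n\to\infty$.\qed

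\subsection{Proof of Lemma~\ref{lem:senior}}

The agents present for longer than $t$ hold the first $N^t$ positions, so they are served at total rate $\mu_{N^t}$. Little's law, applied to them, gives $\Lambda U(t)=\sum_j(Vq_j-C)Q_j(t)$. Put $a_j=Q_j(t)/P_j$. Let $i$ be the first index with $Vq_i<C$, which exists because $\mu$ is bounded. Then $(Vq_j-C)(a_j-a_i)\ge0$ for all $j$. Hence $\Lambda U(t)\ge a_i\sum_j(Vq_j-C)P_j\ge0$.\qed

\subsection{Proof of Theorem~\ref{thm:fcfs}}

By Lemma~\ref{lem:senior}, it suffices to show that $Q(t)\preceq P$.

\paragraph{Markov arrivals.} Here $Q(t)=e^{t\Gamma}P$, so by Lemma~\ref{lem:tails} we need only $P\in\cC$. Write $\eta_j=\eta_j(P)$. The inequality $\eta_j\le\eta_{j+1}$ is automatic if $P_{j+2}=0$. Otherwise all arrivals are admitted at length $j$, so the law $p$ of $N$ satisfies $\mu_{j+1}p_{j+1}=\lambda_jp_j$. Since $\eta_j=\mu_jp_j/P_j$,
\[
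\frac{\mu_j}{\eta_j}=1+\frac{P_{j+1}}{p_j}=1+\frac{\lambda_j}{\eta_{j+1}}.
\]
Thus $\eta_j\le\eta_{j+1}$ if and only if $\mu_j-\lambda_j\le\eta_{j+1}$. The inequalities $\mu_{i+1}p_{i+1}\le\lambda_ip_i$ give $\eta_{j+1}\ge1/m_{j+1}$, and weak regularity completes the argument.

\paragraph{Renewal arrivals.} We proceed in two steps.

\smallskip\noindent\textit{Step 1: Seniority given the time since the last arrival.} The steady-state tails $\psi$ and $\phi$ of the queue just before and just after an arrival satisfy \eqref{eq:fixed}. So $\phi\in\cC$ by Lemma~\ref{lem:fixed}. Put $\Phi(s)=M_s\phi$.

Let $f^u$ be the tail, just after a typical arrival, of the number of agents present for longer than $u$. It is nonincreasing in $u$, and it equals $\phi$ for $u<0$. We claim that $f^u\preceq\phi$. For $u\ge0$, condition on the period lengths back to the latest arrival that lies more than $u$ in the past. The queue just after that arrival is independent of these lengths, so it has tail $\phi$. The agents we are counting are its survivors. Each intervening period, of length $a$ say, applies $M_{a-}$ to their tail. By Lemma~\ref{lem:M}, $f\preceq\phi$ implies $M_{a-}f\preceq M_{a-}\phi\preceq\phi$. Induction and averaging prove the claim.

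Fix $t$, write $Q=Q(t)$, and put $\Psi(s)=M_sf^{t-s}$. Then
\begin{equation}\label{eq:cond}
\Psi(s)\preceq\Phi(s),\qquad Q=\lambda\int_0^\infty\bar F\Psi\,ds,\qquad P=\lambda\int_0^\infty\bar F\Phi\,ds.
\end{equation}

\noindent\textit{Step 2: Removing the conditioning.} Fix $j\le K$. In the notation of \eqref{eq:M}, put
\begin{gather*}
\omega(s)=\lambda\bar F(s)\Pr\{B_j>s\},\qquad Y(s)=y_j(s;\phi),\qquad Z(s)=y_j(s;f^{t-s}),\\
\eta(s)=\eta_j(\Phi(s)),\qquad D(s)=\mu_j\big(Z(s)-\Psi_{j+1}(s)\big).
\end{gather*}
Then $Y>0$ and $0\le Z\le Y$. The weight $\omega$ is nonincreasing, and $\eta$ is nondecreasing by Lemma~\ref{lem:M}. By \eqref{eq:sep}, at each $s$ either $\Phi_{j+1}=\Psi_{j+1}=0$, or else $\Pr\{B_j>s\}=1$, $Y=\Phi_j$ and $Z=\Psi_j$. Together with \eqref{eq:M} and \eqref{eq:cond}, this gives
\begin{gather*}
Y'=-\eta Y,\qquad D\ge\eta Z,\qquad P_j=\int\omega Y,\qquad Q_j=\int\omega Z,\\
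\mu_j(P_j-P_{j+1})=\int\omega\eta Y,\qquad\mu_j(Q_j-Q_{j+1})=\int\omega D.
\end{gather*}

Next, by \eqref{eq:M},
\[
e^{\mu_js}Z(s)-\int_0^s\mu_je^{\mu_ju}\Psi_{j+1}(u)\,du=f_j^{t-s}+\int_0^s\mu_je^{\mu_ju}\big(M_uf^{t-s}-M_uf^{t-u}\big)_{j+1}\,du.
\]
The right side is nondecreasing in $s$, because $f^{t-s}$ is. So $Z$ has locally bounded variation, and $dZ\ge-D\,ds$ as measures. For $g=Z/Y\in[0,1]$ this reads
\begin{equation}\label{eq:dg}
dg\ge-\delta\,ds,\qquad\text{where }\ \delta\triangleq(D-\eta Z)/Y\ge0.
\end{equation}

Let $\bar\eta=\eta_j(P)=\int\omega\eta Y/\int\omega Y$, and define $b(s)=\int_s^\infty\omega Y(\eta-\bar\eta)\,du$. Then $b(0)=b(\infty)=0$, and $b\ge0$ because $\eta$ is nondecreasing. Moreover,
\[
b(s)\le\omega(s)\int_s^\infty\eta Y\,du\le\omega(s)Y(s).
\]
Integrating by parts and using \eqref{eq:dg},
\begin{align*}
\int\omega(D-\bar\eta Z)\,ds&=\int\omega Y\delta\,ds+\int\omega Y(\eta-\bar\eta)g\,ds\\
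&=\int\omega Y\delta\,ds+\int b\,dg\ \ge\ \int(\omega Y-b)\delta\,ds\ \ge\ 0.
\end{align*}
Thus $\mu_j(Q_j-Q_{j+1})\ge\eta_j(P)Q_j$, which gives $r_j(Q)\le r_j(P)$. For $j>K$ both ratios are zero. Hence $Q\preceq P$.\qed

\section{Proof of Theorem~\ref{thm:service}}

Let $\Theta$ be the service completion rate. Since $\E[N]\ge m\Theta$, admitting nobody is optimal if $V<Cm$. So assume $V\ge Cm$. We need only consider mechanisms with $\Theta>0$, as the others yield $W\le0$.

\paragraph{Step 1: The relaxed problem.} Keep a stack with one token for each agent not yet in service. Each arrival during a service adds a token on top, and each refusal or removal of a waiting agent deletes the bottom token. When a waiting agent starts service, the top token succeeds.

A token's state $(j,s)$ now consists of its depth and the elapsed service time. Since Poisson arrivals see time averages, it starts at depth one with $s$ drawn from the density $(1-G)/m$. The depth rises at rate $\lambda$, a completion leads to $(j-1,0)$, and depth zero is success. Tokens are created at rate $\lambda m\Theta$, and arrivals find the server idle at rate $\lambda(1-m\Theta)$. Hence
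\[
\Theta\le\lambda m\Theta\sigma+\lambda(1-m\Theta),\qquad\E[N]=m\Theta(1+\lambda\tau).
\]
So \eqref{IR} reads $V\ge Cm(1+\lambda\tau)$, and it implies
\[
W\le\frac{\lambda}{1+\lambda m(1-\sigma)}\Big[(1-\alpha)R+\alpha\big(V-Cm(1+\lambda\tau)\big)\Big].
\]
We maximize the right side over rules, subject to this constraint.

Order the states by $z(j,s)=j-s/(1+s)$, and take $\chi=1-e^{-z}$. Couple two copies by common arrivals. At unequal depths let completions be independent. At equal depths let the copy with the smaller $s$ complete only when the other does, which the increasing hazard rate permits. This preserves the order, so Lemma~\ref{lem:exchange} applies.

Let $z^*$ be the lower end of the support of $z$ at quitting, or $\infty$ if the rule never quits. By the lemma with deterministic $\rho$, at any given time the rule almost surely does not continue with $z>z^*$. Now $z$ is right-continuous and falls between arrivals. Almost surely it neither starts at $z^*$ nor lands there at an arrival. So the rule quits exactly when $z$ starts above $z^*$ or an arrival takes it there.

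This is the rule that tokens follow when nobody is removed and the cap is $k(s)=1+\lfloor z^*+s/(1+s)\rfloor$. That policy always admits an arrival to an idle server, so it attains the bound. It has a steady state: this is clear if $z^*<\infty$, and otherwise $\tau<\infty$ forces $\lambda m<1$. Put $K=k(0)$.

\paragraph{Step 2: Incentives.} Use FCFS. Every entrant is served, and $V\ge C\,\E[T]$ by \eqref{IR}. So it suffices to prove that
\begin{equation}\label{eq:nbue}
\E[T-t\mid T>t]\le\E[T]\quad\text{whenever }\Pr\{T>t\}>0.
\end{equation}
Call an agent \textit{old} once he has been present for longer than $t$. His \textit{spell} is the time during which he is both old and in service. Old agents are present exactly during spells. Let $a_i^t$ be the integral of $N^t$ over the $i$th spell, starting from an empty queue. The long-run average of $a_i^t$ is the left side of \eqref{eq:nbue}, and that of $a_i^0$ is the right side. We couple the two sequences so that $a_i^t\le a_i^0$, using three facts.

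First, observe only the arrival stream delayed by $t$ and the history of the agents in that stream. The fate of an agent does not depend on later arrivals. So, given these observations at the start of a spell, the delayed stream is a fresh Poisson process. The length of the spell is an independent residual service time, which is stochastically no larger than $G$.

Second, suppose that an agent becomes old at time $u$ into another agent's spell. We claim that $N^t$, including him, is then at most $k(u)$. When he arrived, the queue including him had length at most $k(s)$, where $s$ was the elapsed service time. If a service has ended since, then $N^t\le k(s)-1\le K\le k(u)$. If not, the current service had lasted $s+t-u$ when the spell began. This is at most $t$, so $s\le u$ and $N^t\le k(s)\le k(u)$.

Third, if $N^t=n$ just before a spell ends, the next spell starts with $N^t=\max\{n-1,1\}$.

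For $t=0$, spells have distribution $G$, and a Poisson point at time $u$ raises the count whenever the result is at most $k(u)$. Now use the same Poisson points in the $i$th spells of the two systems, and make the spell of the old agents the shorter one. By induction on $i$ and on the points, their count never exceeds the other count at the same time into the spell. Hence $a_i^t\le a_i^0$.\qed

\section{Proofs for Section~\ref{sec:necessity}}

\subsection{Proof of Proposition~\ref{prop:deadline}}

Let $\alpha=0$, $C=1$ and $V=1+\varepsilon$ with $\varepsilon\in(0,1]$. The designer maximizes $P_1$, and \eqref{IR} reads $\sum_{j\ge2}P_j\le\varepsilon P_1$. Let $a_i$ be the probability that a Poisson variable of mean one is at least $i$, so that $a_i\le a_{i-1}/2$ for $i\ge2$. Let $\phi$ be the tail of the queue just after an arrival. If nobody is removed between arrivals, then $P_j=\sum_{i\ge j}\phi_ia_{i-j+1}$. Hence $P_1\le a_1+P_2/2$, and \eqref{IR} gives $P_1\le a_1/(1-\varepsilon/2)$.

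Now take $K=2$, $x=1$, $B_1=\infty$ and $B_2=1/4$. Then $\phi_1=1$ and $\phi_2>0$. Since $1-e^{-3/4}>1/2$,
\[
P_2=\phi_2\int_0^{1/4}e^{-u}\,du,\qquad P_1=a_1+\phi_2\int_0^{1/4}e^{-u}\big(1-e^{-(1-u)}\big)\,du>a_1+\frac{P_2}2.
\]
Choose $\varepsilon$ equal to $P_2/P_1$ under this policy. The policy then satisfies \eqref{IR}, so it is implementable by Theorem~\ref{thm:fcfs}, and it has $P_1>a_1/(1-\varepsilon/2)$.\qed

\subsection{Proof of Theorem~\ref{thm:fail}}

Let $\mu_k=1$ for $k\ge1$, $\alpha=0$ and $C=1$. We choose a large integer $n$ and then a small $\varepsilon>0$. Put $w=(5/2)^{n-2}$. Let $\gamma$ be the distribution on $\{1,\dots,n\}$ with weights proportional to $w$ at $2$, to $1$ at $n$, and to $\varepsilon$ elsewhere. Set $\lambda_0=1$, $\lambda_k=\gamma_{k+1}/\gamma_k$ for $1\le k<n$, and $\lambda_k=0$ for $k\ge n$. Let $V=\sum_\ell\ell\gamma_\ell$. As $\varepsilon\to0$, $V$ tends to $V_0=2+(n-2)/(w+1)\in(2,3)$.

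The objective is $R(1-p_0)$, and every mechanism has $p_{k+1}\le\lambda_kp_k$. So the objective is largest exactly when all of these are equalities, that is, when nobody is refused or removed. In that case an entrant's position has law $\gamma$, and $U(0)=0$ under every queueing rule. It remains to show that \eqref{IC} then fails under FCFS and holds under another rule.

\paragraph{FCFS fails.} With probability $\gamma_\ell$, $T$ is a sum of $\ell$ unit exponentials. At $\varepsilon=0$ and $t=0.95n$,
\[
(w+1)U(t)\le3w(1+t)e^{-t}+3-(n-t).
\]
This is negative for large $n$, since $e^{0.95}>5/2$. Fix such an $n$. By continuity, $U(t)<0$ for small $\varepsilon$.

\paragraph{Another rule succeeds.} Whenever at least two agents are present, serve position 1 at rate $3/5$ and position 2 at rate $2/5$. The expected remaining time is at most $5/3$ in position 1 and at most $\ell$ in position $\ell\ge2$. Let $g_\ell(t)$ be the probability that an entrant holds position $\ell$ after time $t$. For $\ell\ge2$ we have $g_\ell(t)=e^{-t}\sum_{i\geq0}\gamma_{\ell+i}t^i/i!$. For small $\varepsilon$, therefore,
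\[
e^tU(t)\ge\sum_{\ell\ge2}(V-\ell)\sum_{i\geq0}\gamma_{\ell+i}\frac{t^i}{i!}.
\]
The right side is a polynomial of degree $n-2$. Its coefficients converge as $\varepsilon\to0$, and the leading one has a positive limit because $V_0>2$. So there is a $t_0$ such that $U>0$ on $[t_0,\infty)$ for all small $\varepsilon$.

Let $U_0$ be the function obtained by setting $\varepsilon=0$ and always serving position 1 at rate $3/5$. Let $a(t)$ be the probability that the entrant is alone at time $t$. Since $a'\le1-\lambda_1a$, we have $a\le\gamma_1+1/\lambda_1$, which tends to zero with $\varepsilon$. Moreover,
\[
g_1'=\tfrac35(g_2-g_1)-\tfrac25a,\qquad U'=\sum_\ell g_\ell-V\big(\tfrac25g_2+\tfrac35g_1+\tfrac25a\big).
\]
Hence $U'\to U_0'$ uniformly on $[0,t_0]$. Since $U(0)=U_0(0)=0$, it suffices to show that $U_0'(0)>0$ and that $U_0>0$ on $(0,\infty)$.

Write $U_0(t)=e^{-t}\sum_ih_it^i/i!$. Here $h_i$ is the entrant's expected continuation payoff after $i$ service completions, counted as zero if he has left. Then $h_0=0$. Fix $i\ge1$ and put $d=n-2-i$. An entrant in position 2 remains with probability $\frac35(\frac25)^{i-1}$, and then has payoff $V_0-\frac53>\frac13$. An entrant in position $n$ has payoff $V_0-(n-i)>-d$ if $d\ge0$, and a nonnegative payoff otherwise. Therefore
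\[
(w+1)h_i>\tfrac12\left(\tfrac52\right)^d-\max\{d,0\}>0.
\]
This proves both claims about $U_0$.\qed

\end{document}
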